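\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remarks}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\PP{{\mathcal P}}
\def\Grat{\Gamma_{\rm rat}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Homogenization of oscillatory Neumann data for fully nonlinear PDEs: the sharp condition on the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fully nonlinear uniformly elliptic equations in bounded $C^2$ domains, with periodic oscillation in the operator and in the Neumann data. We prove homogenization, with no symmetry assumption on the homogenized operator, whenever the set of boundary points with rational normal is null for every doubling measure on the boundary. This covers all real analytic domains and all convex $C^2$ domains without rational facets. The condition is sharp: it is equivalent to uniqueness for all the homogenized problems, and to homogenization that is stable under $C^2$ perturbations of the domain. It cannot be relaxed to zero surface measure, even for a fixed smooth domain and a rotation invariant operator. We also show that the homogenized Neumann data can be discontinuous in every dimension $n\ge 2$. The main ingredients are two estimates which relate the Neumann problem for Pucci's operator to doubling measures (Lemma~\ref{lem:doubling} and Theorem~\ref{thm:flux}).
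\end{abstract}

\section{Introduction}

Let $n\ge 2$, let $\Omega\subset\R^n$ be a bounded connected open set with $C^2$ boundary, and suppose that the closed unit ball $K$ lies in $\Omega$. Let $g:\R^n\to\R$ be continuous and $\Z^n$-periodic. Following Choi and Kim \cite{CK}, we study the limit $\e\to0$ in
$$
\left\{\begin{array}{ll}
F(D^2u^\e,\frac x\e)=0&\hbox{ in }\Omega\setminus K,\\[1mm]
u^\e=1&\hbox{ on }K,\\[1mm]
\partial_\nu u^\e=g(\frac x\e)&\hbox{ on }\partial\Omega.
\end{array}\right.\leqno(P_\e)
$$
We write $\nu=\nu_x$ for the outer unit normal. The operator $F(M,y)$ is uniformly elliptic, positively homogeneous in $M$ and periodic in $y$; see (F1)--(F4) in Section 2. Away from the boundary the limit is governed by the homogenized operator $\bar F$ of \cite{E}.

The main theorem of \cite{CK} identifies the limit of $u^\e$ under two hypotheses. The first is that $\bar F$ is rotation invariant. The second is a non-flatness condition on $\partial\Omega$, which makes each level set of $x\mapsto\nu_x$ discrete. We remove the first hypothesis and replace the second by the optimal one.

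\medskip

For a unit vector $\nu$, a phase $\tau\in\R^n$ and a width $R>0$, let $v=v_{R,\nu,\tau}$ be the bounded solution of the cell problem
$$
\left\{\begin{array}{ll}
F(D^2v,y+\tau)=0&\hbox{ in }\Pi_{R,\nu}:=\{-R<y\cdot\nu<0\},\\[1mm]
v=0&\hbox{ on }\{y\cdot\nu=-R\},\\[1mm]
\partial_\nu v=g(y+\tau)&\hbox{ on }\{y\cdot\nu=0\}.
\end{array}\right.\leqno(C)
$$
The largest and the smallest homogenized slope in the direction $\nu$ are
\begin{equation}\label{mu}
\mu^+(\nu):=\lim_{R\to\infty}\max_\tau\frac{v_{R,\nu,\tau}(0)}R,\qquad
\mu^-(\nu):=\lim_{R\to\infty}\min_\tau\frac{v_{R,\nu,\tau}(0)}R .
\end{equation}
The homogenized problem is to find $u\in C(\bar\Omega)$ satisfying, in the viscosity sense,
$$
\left\{\begin{array}{ll}
\bar F(D^2u)=0&\hbox{ in }\Omega\setminus K,\\[1mm]
u=1&\hbox{ on }K,\\[1mm]
\mu^-(\nu)\le\partial_\nu u\le\mu^+(\nu)&\hbox{ on }\partial\Omega.
\end{array}\right.\leqno(\bar P)
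$$
A direction is {\it rational} if it belongs to $\R\Z^n$, and {\it irrational} otherwise. We set
$$
\Grat:=\{x\in\partial\Omega:\ \nu_x\hbox{ is rational}\}.
$$
A subset of $\partial\Omega$ is called {\it thin} if it is null for every doubling measure on $\partial\Omega$ (Definition~\ref{def:doubling}).

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] {\rm [Theorems~\ref{thm:half} and \ref{thm:disc}]} The limits \eqref{mu} exist. At each irrational direction they have a common value $\mu(\nu)$, and $\mu^\pm$ are continuous there. For every $n\ge2$ there are $F$ and $g$ for which $\mu$ has no continuous extension to the sphere.
\item[(b)] {\rm [Theorem~\ref{thm:general}]} Suppose that $\Grat$ is thin. Then, for all $F$ and $g$, the problem $(\bar P)$ has a unique solution $u$, and $u^\e\to u$ uniformly in $\bar\Omega$.
\item[(c)] {\rm [Section 6.3]} The following are equivalent:
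\begin{itemize}
\item[(i)] $\Grat$ is thin;
\item[(ii)] for all $F$ and $g$, the problem $(\bar P)$ has only one solution;
\item[(iii)] for all $F$ and $g$, all $\e_j\to0$ and all domains $\Omega_j\to\Omega$ in $C^2$, the solutions of $(P_{\e_j})$ in $\Omega_j$ converge locally uniformly in $\Omega$.
\end{itemize}
\item[(d)] {\rm [Section 6.4]} For every $n\ge2$ there are a $C^\infty$ domain $\Omega$, a Pucci operator $F$ and a smooth $g$ such that $u^\e$ does not converge, although every level set of $x\mapsto\nu_x$, and hence $\Grat$, has zero surface measure.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The conclusion of Theorem~\ref{main}(b) holds in each of the following cases:
\begin{itemize}
\item[(a)] the second fundamental form of $\partial\Omega$ is nonzero at all but countably many points of $\Grat$;
\item[(b)] $\partial\Omega$ is real analytic, or it is $C^\infty$ and has finite order of contact with its tangent planes;
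\item[(c)] $\Omega$ is convex and has no $(n-1)$-dimensional face with rational normal;
\item[(d)] the Hausdorff dimension of $\Grat$ is less than a positive number that depends only on $n$ and the ellipticity constants of $F$.
\end{itemize}
For convex $\Omega$, the condition in (c) is also necessary for $u^\e$ to converge for all $F$ and $g$.
\end{corollary}

\begin{remark}\rm
\begin{itemize}
\item[1.] For the domains of \cite{CK} the set $\Grat$ is countable. If $\mu$ has a continuous extension $\bar\mu$, as it does there, then $\mu^-\le\bar\mu\le\mu^+$ by Theorem~\ref{thm:half}. In that case our limit is the solution with Neumann data $\bar\mu(\nu)$.
\item[2.] In (iii) the domain is allowed to vary. We do not claim that convergence fails in {\it every} fixed domain whose rational set is not thin. For instance, a rational facet contained in a hyperplane through the origin meets the same phase of $g$ for all $\e$; compare \cite[Theorem 3.1(ii)]{CK}. Our negative results for a fixed domain are Theorem~\ref{main}(d) and the last sentence of Corollary~\ref{cor}.
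\end{itemize}
\end{remark}

\medskip

$\circ$ {\it Previous results}

\medskip

For divergence form equations with co-normal data the problem goes back to \cite{BLP}. There the data are integrated against surface measure, so boundary sets of zero area play no role. For nonlinear equations, half-spaces with rational normal were studied in \cite{BDLS}, and irrational ones in \cite{CKL,CK}. Guillen and Schwab \cite{GS} gave an integro-differential approach in strips. Choi and Kim \cite{CK2} later treated oblique boundary conditions, again in strips.

The work closest to ours concerns oscillatory Dirichlet data. Feldman \cite{F} proved homogenization without rotation invariance when $\Grat$ has small Hausdorff dimension. Feldman and Kim \cite{FK} showed that the homogenized Dirichlet data are generically discontinuous when $n\ge3$, and asked about $n=2$. They left the Neumann versions of their results and of \cite{F} for future work. Corollary~\ref{cor}(d) is the Neumann version of Feldman's theorem. We know of no earlier necessary and sufficient condition for either nonlinear problem.

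The doubling property is classical for harmonic measures of linear non-divergence operators \cite{Ba}, and their null sets were studied by Wu \cite{W2}. For thin sets we refer to \cite{W1,ORS}.

\medskip

$\circ$ {\it Main ingredients}

\medskip

From \cite{F} we take the plan of identifying the boundary condition at irrational points and showing that the remaining points are removable. In \cite{F} removability comes from singular barriers, which lead to the restriction on the dimension. We argue by duality. The solution of the Neumann problem for Pucci's maximal operator is sublinear in the data, so its value at a point is a maximum of integrals of the data. One compactly supported barrier shows that all the measures which occur are doubling.

The converse is harder. We show that {\it every} doubling measure $\omega$ is detected by Pucci's operator once the ellipticity ratio is large: its supersolutions satisfy $\int\partial_\nu w\,d\omega\le C\sup|w|$. Such supersolutions are nearly concave at each scale, and the difficulty is to sum the errors over all scales.

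\medskip

$\circ$ {\it Outline of the paper}

\medskip

Section 2 collects the known results that we use. Section 3 treats the cell problem, and Section 4 gives the example of a discontinuous slope. Homogenization in general domains is proved in Section 5, and the converse statements in Section 6.

\section{Preliminaries}

\subsection{Doubling measures and thin sets}

For $x\in\partial\Omega$ let $\Delta(x,r):=B_r(x)\cap\partial\Omega$. Surface measure is denoted by $\sigma$.

\begin{definition}\label{def:doubling}
A finite Borel measure $\omega$ on $\partial\Omega$ is $(\Theta,r_0)$-{\rm doubling} if
$$
0<\omega(\Delta(x,2r))\le\Theta\,\omega(\Delta(x,r))\quad\hbox{ for all }x\in\partial\Omega,\ 0<r\le r_0 .
$$
It is $\Theta$-{\rm doubling} if this holds for some $r_0>0$, and {\rm doubling} if it holds for some $\Theta$ and $r_0$.
\end{definition}

For example, $\sigma$ is $2^n$-doubling. A set is {\it porous} if, for some $c>0$, every ball of small radius $r$ contains a ball of radius $cr$ that misses the set. The Lebesgue density theorem holds for doubling measures, so porous sets are null for them. This applies both on $\partial\Omega$ and on $\R^{n-1}$.

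\begin{lemma}\label{lem:thin}
\begin{itemize}
\item[(i)] A subset of $\partial\Omega$ covered by countably many $(n-2)$-dimensional $C^1$ submanifolds of $\R^n$ is thin.
\item[(ii)] For each $\nu_0$, the set of points where $\nu_x=\nu_0$ and the second fundamental form is nonzero is thin.
\item[(iii)] There is $s=s(\Theta)>0$ such that sets of Hausdorff dimension less than $s$ are null for all $\Theta$-doubling measures.
\item[(iv)] Suppose that a compact set $E$ has positive mass for a $\Theta$-doubling measure. Then for each $\kappa>0$ it has mass at least $1-\kappa$ for some $2\Theta$-doubling probability measure.
\end{itemize}
\end{lemma}

\begin{proof}
Compact pieces of the submanifolds in (i) meet $\partial\Omega$ in porous sets. Near a point as in (ii), some component of $\nu$ has nonzero tangential gradient, so (ii) follows from (i) and the implicit function theorem.

For (iii), let $r$ be small and take $x'\in\partial\Omega$ with $|x-x'|=2r$. Then $\Delta(x',r)\subset\Delta(x,4r)\setminus\Delta(x,r)$ and $\Delta(x,r)\subset\Delta(x',4r)$. Hence $\omega(\Delta(x,4r))\ge(1+\Theta^{-2})\,\omega(\Delta(x,r))$. Iteration gives $\omega(\Delta(x,r))\le Cr^s$, where $4^s=1+\Theta^{-2}$.

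For (iv), multiply the measure by $\max\{t,1-\dist(x,E)/t\}$ with $t>0$ small, and normalize. This weight is positive and continuous, so it varies by a factor of at most $2$ on sufficiently small balls.
\end{proof}

\subsection{Well-posedness and regularity}

For a symmetric matrix $M$ with positive and negative parts $M_\pm\ge0$, the Pucci operators are
$$
\PP^+(M)=\PP^+_{\lambda,\Lambda}(M):=\Lambda\tr M_+-\lambda\tr M_-,\qquad \PP^-(M):=-\PP^+(-M).
$$
Up to the values of the constants, our assumptions on $F$ are those of \cite{CK}:
\begin{itemize}
\item[(F1)] $F(tM,y)=tF(M,y)$ for $t>0$;
\item[(F2)] $|F(M,y)-F(M,z)|\le C|y-z|\,\|M\|$;
\item[(F3)] $-\PP^+(M-N)\le F(M,y)-F(N,y)\le-\PP^-(M-N)$, for some $0<\lambda\le\Lambda$;
\item[(F4)] $F(M,y+k)=F(M,y)$ for $k\in\Z^n$.
\end{itemize}

All differential inequalities are meant in the viscosity sense. At a boundary point $x$, the inequality $\partial_\nu u\le a$ means that $\partial_\nu\phi(x)\le a$ for every $C^2$ function $\phi$ which touches $u$ from above at $x$, locally in the closed domain. The reverse inequality is defined with test functions from below. For continuous data on $C^2$ boundaries this agrees with the relaxed definition of \cite{CIL}; see \cite[Section 3]{LZ}.

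\begin{theorem}[\cite{IL}, {\cite[Section 7]{CIL}}, {\cite[Theorems 2.5 and 2.11]{CK}}]\label{thm:comp}
Let $F$ satisfy (F1)--(F3). Consider $F(D^2u,x)=0$ in $\Omega\setminus K$ or in $\Pi_{R,\nu}$, with bounded continuous Neumann data on $\partial\Omega$, respectively on $\{y\cdot\nu=0\}$. A bounded upper semicontinuous subsolution lies below a bounded lower semicontinuous supersolution, provided it does so on the rest of the boundary. With constant Dirichlet data on the rest of the boundary there is a unique bounded solution. Comparison also holds when the Dirichlet condition is imposed on the whole boundary.
\end{theorem}

\begin{theorem}\label{thm:reg}
Let $\Sigma$ be a $C^2$ domain with $0\in\partial\Sigma$, and write $\Sigma_r=\Sigma\cap B_r$. Let $u$ be continuous, with $\partial_\nu u=h$ on $\partial\Sigma\cap B_1$ for a continuous $h$.
\begin{itemize}
\item[(a)] {\rm (\cite{MS}, \cite[Theorem 1.1]{LZ})} If $\PP^-(D^2u)\le0\le\PP^+(D^2u)$ in $\Sigma_1$, then
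$$\|u\|_{C^\alpha(\Sigma_{1/2})}\le C(\|u\|_{L^\infty(\Sigma_1)}+\|h\|_{L^\infty}).$$
\item[(b)] {\rm (\cite{MS}, \cite[Theorem 1.2]{LZ}; for $x$-dependent $F$, \cite[Theorem 2.1]{BV} and \cite[Theorem 2.8]{CK})} If $F(D^2u,x)=0$ in $\Sigma_1$ with (F1)--(F3), and $h$ is Lipschitz, then
$$\|u\|_{C^{1,\alpha}(\Sigma_{1/2})}\le C(\|u\|_{L^\infty(\Sigma_1)}+\|h\|_{C^{0,1}}).$$
\end{itemize}
Here $\alpha\in(0,1)$ and $C$ depend on $n,\lambda,\Lambda$ and the $C^2$ character of $\Sigma$, and in (b) also on the constant in (F2).
\end{theorem}

We also use the interior theory in \cite{CC}. In particular, solutions of $\PP^+(D^2u)=0$ are $C^2$ by the Evans--Krylov theorem.

\subsection{Stability}

Write $\Omega=\{\rho<0\}$ inside a large ball $B$, where $\rho\in C^2(\bar B)$ and $D\rho\ne0$ on $\{\rho=0\}=\partial\Omega$. We say that $\Omega_j\to\Omega$ {\it in $C^2$} if $\Omega_j=\{x\in B:\rho_j(x)<0\}$ with $\rho_j\to\rho$ in $C^2(\bar B)$. Local convergence of unbounded domains is defined in the same way.

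\begin{lemma}\label{lem:bound}
Let $\Omega_j\to\Omega$ in $C^2$. Suppose that $u_j\in C(\bar\Omega_j)$ satisfies $\PP^-(D^2u_j)\le0\le\PP^+(D^2u_j)$ in $\Omega_j\setminus K$, $u_j=0$ on $K$, and $\partial_\nu u_j=h_j\in C(\partial\Omega_j)$. Then $\|u_j\|_{C^\alpha(\Omega_j)}\le C\|h_j\|_{L^\infty}$ for large $j$, with $\alpha$ and $C$ independent of $j$.
\end{lemma}

\begin{proof}
Take a smooth Morse function $\phi>0$ near $\bar\Omega$ with $\partial_\nu\phi>0$ on $\partial\Omega$. After composing with a diffeomorphism compactly supported in $\Omega$, we may assume that its finitely many critical points in $\Omega$ lie in the interior of $K$. Let $\psi=A'(1-e^{-A\phi})$. For $A$ large and then $A'$ large, we have $\PP^+(D^2\psi)<0$ in $\overline{\Omega\setminus K}$ and $\partial_\nu\psi>1$ on $\partial\Omega$. These strict inequalities persist for $\Omega_j$, so $|u_j|\le\|h_j\|_{L^\infty}\psi$. Now combine Theorem~\ref{thm:reg}(a) with the interior and Dirichlet H\"older estimates of \cite[Chapter 4]{CC}.
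\end{proof}

\begin{lemma}\label{lem:stab}
Let $\Sigma_j\to\Sigma$ locally in $C^2$. Let $u_j\in C(\bar\Sigma_j)$ be locally uniformly bounded above, with $\PP^+(D^2u_j)\ge0$ in $\Sigma_j$, and let $u$ be their upper half-relaxed limit. Suppose that $\phi$ touches $u$ from above at $x_0\in\partial\Sigma$, and let $\eta>0$. Then there are a neighborhood $U$ of $x_0$ and $\tilde\phi\in C^2(\bar U)$, with $\partial_\nu\tilde\phi(x_0)=\partial_\nu\phi(x_0)-\eta$, such that along a subsequence $u_j-\tilde\phi$ attains its maximum over $\bar\Sigma_j\cap U$ at points $x_j\in\partial\Sigma_j$ with $x_j\to x_0$.

In particular, if $\partial_\nu u_j\le h_j$, and $\limsup h_j(x_j)\le h(x)$ whenever $x_j\to x$, then $\partial_\nu u\le h$.
\end{lemma}

\begin{proof}
Let $d$ be the signed distance to $\partial\Sigma$, positive inside, and put $\tilde\phi=\phi+|x-x_0|^2+\eta d-Ad^2$. For $A$ large and then $U$ small, $\PP^+(D^2\tilde\phi)<0$ in $U$, and $u-\tilde\phi$ has a strict maximum over $\bar\Sigma\cap\bar U$ at $x_0$. Along a subsequence the maximum points of $u_j-\tilde\phi$ tend to $x_0$. They cannot be interior points, because $\PP^+(D^2u_j)\ge0$.
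\end{proof}

The symmetric statement holds for supersolutions.

\subsection{Homogenization of the operator}

\begin{theorem}[\cite{E}]\label{thm:evans}
Let $F$ satisfy (F1)--(F4). There is an operator $\bar F(M)$ satisfying (F1) and (F3) with the following property. If $\e_j\to0$, $F(D^2u_j,x/\e_j+\tau_j)=0$ in an open set, and $u_j\to u$ locally uniformly, then $\bar F(D^2u)=0$. If $F$ does not depend on $y$, then $\bar F=F$.
\end{theorem}

The phases $\tau_j$ may be taken in $[0,1]^n$, and are then removed by the translations $x\mapsto x-\e_j\tau_j$.

\section{Homogenization in half-spaces}

Let us write $\|g\|=\max|g|$ and
$$
V_R(\nu,\tau):=\frac{v_{R,\nu,\tau}(0)}{R},\qquad \mu_R^+(\nu):=\max_\tau V_R(\nu,\tau),\qquad\mu^-_R(\nu):=\min_\tau V_R(\nu,\tau).
$$
Affine functions solve the equation in $(C)$. Hence comparison and uniqueness give
\begin{equation}\label{basic}
|v_{R,\nu,\tau}(y)|\le\|g\|(y\cdot\nu+R),\qquad v_{R,\nu,\tau}(y)=R\,V_R(\nu,\tau+y)\ \hbox{ if }y\cdot\nu=0 .
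\end{equation}
They also show that $V_R$ is nondecreasing in $g$, and that adding a constant to $g$ adds the same constant to $V_R$. Finally, $V_R$ is periodic in $\tau$, and it is continuous in $(\nu,\tau)$ by the H\"older estimates, stability and uniqueness. Thus $\mu_R^\pm$ are continuous.

\begin{theorem}\label{thm:half}
\begin{itemize}
\item[(i)] As $R\to\infty$, $\mu_R^+$ decreases to $\mu^+$ and $\mu_R^-$ increases to $\mu^-$. In particular $\mu^+$ is upper semicontinuous, $\mu^-$ is lower semicontinuous, and $\min g\le\mu^-\le\mu^+\le\max g$.
\item[(ii)] If $\nu$ is irrational, then $\mu^+(\nu)=\mu^-(\nu)$. Consequently both functions are continuous at $\nu$.
\end{itemize}
\end{theorem}

The equality in (ii) is due to Choi and Kim \cite[Theorem 3.1]{CK}. We include a proof for completeness. It needs a bound at unit scale that is uniform in $R$, which we obtain by the compactness method of Avellaneda and Lin \cite{AL}. For $v=v_{R,\nu,\tau}$ and $r\le R$, put $B_r^-=B_r\cap\{y\cdot\nu<0\}$ and
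$$
e(r):=r^{-1}\inf\{\|v-\ell\|_{L^\infty(B_r^-)}:\ \ell\hbox{ affine},\ \partial_\nu\ell=0\}.
$$

\begin{lemma}\label{lem:excess}
We have $e(1)\le C$, with $C$ independent of $R\ge1$, $\nu$ and $\tau$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:reg}(b) there is $\theta\in(0,\frac12)$, independent of $\nu$, with the following property. If $\bar F(D^2w)=0$ and $|w|\le1$ in $B_1^-$, and $\partial_\nu w=0$ on the flat boundary, then $w$ differs from its tangent plane at $0$ by at most $\theta/4$ in $B_\theta^-$.

We claim that there is $A\ge1$ such that $e(\theta r)\le e(r)/2$ whenever $A\le r\le R$ and $e(r)\ge A$. Otherwise there is a sequence of counterexamples with $r\to\infty$ and $e(r)\to\infty$. With $\ell$ optimal for $e(r)$, the functions $(v-\ell)(ry)/(re(r))$ are bounded by $1$ in $B_1^-$, and their Neumann data tend to zero uniformly. By Theorem~\ref{thm:reg}(a), Lemma~\ref{lem:stab} and Theorem~\ref{thm:evans}, a subsequence converges to a function $w$ as above. This contradicts the choice of $\theta$.

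Since always $e(\theta r)\le e(r)/\theta$, we get $e(\theta r)\le\max\{e(r)/2,A/\theta\}$ for $A\le r\le R$. Starting from $e(R)\le\|g\|$ and iterating, we find $r\in[1,A/\theta]$ with $e(r)\le\max\{\|g\|,A/\theta\}$. The lemma follows from $e(1)\le re(r)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:half}.}
1. Let $S>R$, choose $\tau$ with $V_S(\nu,\tau)=\mu_S^+(\nu)=:a$, and let $v=v_{S,\nu,\tau}$. By \eqref{basic}, $v\le a(y\cdot\nu+S)$ on $\partial\Pi_{S,\nu}$, and hence in $\Pi_{S,\nu}$. So $v-a(S-R)\le0$ on $\{y\cdot\nu=-R\}$, and comparison gives $v-a(S-R)\le v_{R,\nu,\tau}$. At $y=0$ this yields $a\le\mu_R^+(\nu)$. The argument for $\mu_R^-$ is symmetric, and (i) follows.

\medskip

2. For (ii) we may assume that $g$ is Lipschitz, since $V_R$ is $1$-Lipschitz in $g$ for the uniform norm. Let $R\ge1$, $0<\delta<\frac12$ and $v=v_{R,\nu,\tau}$. Lemma~\ref{lem:excess} holds for every phase, so it applies around every point of the Neumann boundary. With Theorem~\ref{thm:reg}(b) it gives
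$$
|\partial_\nu v(y-\delta\nu)-g(y-\delta\nu+\tau)|\le C\delta^\alpha\quad\hbox{ if }y\cdot\nu=0 .
$$
The functions $v(\cdot-\delta\nu)$ and $v_{R,\nu,\tau-\delta\nu}$ solve the same equation in $\Pi_{R-\delta,\nu}$. Their Neumann data differ by at most $C\delta^\alpha$, and their Dirichlet data by at most $\|g\|\delta$. Hence the two functions differ by at most $C\delta^\alpha R$. Since also $|v(0)-v(-\delta\nu)|\le C\delta$, we obtain
\begin{equation}\label{normal}
|V_R(\nu,\tau)-V_R(\nu,\tau-\delta\nu)|\le C\delta^\alpha .
\end{equation}
Next, Theorem~\ref{thm:reg}(a) applied to $v(R\,\cdot)/R$, together with \eqref{basic}, gives
\begin{equation}\label{tangential}
|V_R(\nu,\tau)-V_R(\nu,\tau+y)|\le C(|y|/R)^\alpha\quad\hbox{ if }y\cdot\nu=0,\ |y|<R/2 .
\end{equation}

3. If $\nu$ is irrational, then $\{k\cdot\nu:k\in\Z^n\}$ is dense in $\R$. By compactness of the torus there is $L=L(\nu,\delta)$ such that every vector has the form $k+y+s\nu$ with $k\in\Z^n$, $y\cdot\nu=0$, $|y|<L$ and $|s|<\delta$. For $R>2L$, \eqref{normal} and \eqref{tangential} then give
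$$
\mu_R^+(\nu)-\mu_R^-(\nu)\le C\delta^\alpha+C(L/R)^\alpha.
$$
Let $R\to\infty$ and then $\delta\to0$. \hfill$\Box$

\section{Discontinuity of the homogenized slope}

The proof in \cite{CK} rests on a continuous extension of $\mu$. We show that without rotation invariance there may be none, even in the plane. As in \cite{FK}, the limit of $\mu$ at a rational direction is governed by a two-dimensional problem which depends on the direction of approach. In our example it can be computed to first order.

\begin{theorem}\label{thm:disc}
For every $n\ge2$ there are $F=F(M)$ satisfying (F1)--(F4) and a trigonometric polynomial $g$ such that $\mu(\nu)$ has no limit as $\nu\to-e_2$ through irrational directions.
\end{theorem}

\begin{proof}
1. Let $q(M)=\frac12(M_{11}-M_{22})-iM_{12}$ and $N(M)={\rm Im}\,(q^2/|q|)$, with $N=0$ if $q=0$. Then $N$ is Lipschitz and positively homogeneous. For small $\kappa>0$ the operator
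$$
F(M)=-\tr M-\kappa N(M)
$$
satisfies (F3) with $\lambda=\frac12$ and $\Lambda=2$. For a complex number $c$ with $|c|\le\frac12$ we set
$$
G_c(s)=-{\rm Re}\,(e^{is}+\tfrac c2e^{2is}),\qquad g(y)=G_c(2\pi y_2).
$$
Let $\nu_\theta=(\sin\theta,-\cos\theta,0,\dots,0)$, with $0<|\theta|<1$. Write $y_1+iy_2=e^{i\theta}\zeta$ and $\zeta=s+it$, so that $t=-y\cdot\nu_\theta$. On $\{t=0\}$ we have $g=G_c(2\pi s\sin\theta)$. In $(C)$ the phase $\tau$ only translates $s$, and a dilation only changes $R$. Since $G_c(-s)=G_{\bar c}(s)$, we may compute $\mu^\pm(\nu_\theta)$ with the Neumann data $G_c(s)$ if $\theta>0$, and $G_{\bar c}(s)$ if $\theta<0$.

\medskip

2. Let $\theta>0$. The bounded harmonic function $w_0=-{\rm Re}\,(e^{i\zeta}+\frac c4e^{2i\zeta})$ has Neumann data $G_c$. Moreover $q(D^2w_0)=e^{-2i\theta}f$, where $f=e^{i\zeta}+ce^{2i\zeta}$. Thus $N(D^2w_0)$ is smooth and periodic in $s$, all its derivatives are $O(e^{-t})$, and
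$$
J:=\int_0^\infty\!\!\fint_0^{2\pi}N(D^2w_0)\,ds\,dt={\rm Im}\,(e^{-4i\theta}I(c)),\qquad I(c):=\int_0^\infty\!\!\fint_0^{2\pi}\frac{f^2}{|f|}\,ds\,dt .
$$
Expanding in a Fourier series in $s$, we find $w_1(s,t)$ with
$$
-\tr D^2w_1=N(D^2w_0),\qquad|w_1|+|D^2w_1|\le Ce^{-t/2},\qquad\partial_\nu w_1=-J\ \hbox{ on }\{t=0\}.
$$
The nonzero modes are solved with zero Neumann data, and the value $-J$ comes from the decaying solution for the zero mode. The constants do not depend on $\theta$ or $\kappa$.

Now $|F(D^2w_0+\kappa D^2w_1)|\le C\kappa^2e^{-t/2}$. So, for $C_1$ large, $w_0+\kappa w_1\mp C_1\kappa^2e^{-t/2}$ are a bounded supersolution and a bounded subsolution, with Neumann data $G_c-\kappa J\mp C_1\kappa^2/2$. We add $(\kappa J\pm C_1\kappa^2/2)(R-t)\pm C$ to them and compare with the solution of $(C)$. The result is
$$
\mu^\pm(\nu_\theta)=\kappa\,{\rm Im}\,(e^{-4i\theta}I(c))+O(\kappa^2).
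$$
For $\theta<0$ the same formula holds with $\bar c$ in place of $c$.

\medskip

3. With $z=e^{i\zeta}$ we have $f^2/|f|=z^2|z|^{-1}(1+cz)^{3/2}(1+\bar c\bar z)^{-1/2}$. By the binomial series its mean in $s$ is $\frac38\bar c^2e^{-3t}+O(|c|^4e^{-5t})$. Hence $I(c)=\frac18\bar c^2+O(|c|^4)$. Fix a small $c\neq0$ with $\bar c^2=i|c|^2$. Then ${\rm Im}\,I(c)>0>{\rm Im}\,I(\bar c)$, and for small $\kappa$ we conclude that
$$
\liminf_{\theta\downarrow0}\mu^-(\nu_\theta)>0>\limsup_{\theta\uparrow0}\mu^+(\nu_\theta).
$$
Since $\nu_\theta$ is irrational for all but countably many $\theta$, the theorem follows.
\end{proof}

\section{In general domains}

The following theorem contains Theorem~\ref{main}(b), and shows that (i) implies (ii) and (iii) in Theorem~\ref{main}(c).

\begin{theorem}\label{thm:general}
There is $\Theta_0=\Theta_0(n,\lambda,\Lambda)$ with the following property. Suppose that $\Grat$ is null for all $\Theta_0$-doubling measures. Then $(\bar P)$ has a unique solution $u$. If $\e_j\to0$, $\Omega_j\to\Omega$ in $C^2$, and $u_j$ solves $(P_{\e_j})$ in $\Omega_j$, then $\sup_{\Omega_j\cap\Omega}|u_j-u|\to0$.
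\end{theorem}

By Lemma~\ref{lem:bound}, the functions $u_j$ extend to $\R^n$ with uniformly bounded H\"older norms. So they converge locally uniformly along subsequences. The first step needs no assumption on $\Grat$.

\begin{proposition}\label{prop:limit}
Every subsequential limit $u$ of $u_j$ solves $(\bar P)$.
\end{proposition}

\begin{proof}
In view of Theorem~\ref{thm:evans}, only the Neumann condition has to be checked. Let $\phi$ touch $u$ from above at $x_0\in\partial\Omega$, let $\nu=\nu_{x_0}$, and let $\eta>0$. Take $\tilde\phi$ and $x_j\in\partial\Omega_j$ from Lemma~\ref{lem:stab}. Write $D\tilde\phi(x_0)=p+a\nu$ with $p\cdot\nu=0$, so that $a=\partial_\nu\phi(x_0)-\eta$.

We may assume that $x_j/\e_j\to\tau$ modulo $\Z^n$. The domains $(\Omega_j-x_j)/\e_j$ converge locally in $C^2$ to $\{y\cdot\nu<0\}$. On bounded sets and for large $j$,
$$
w_j(y):=\frac{u_j(x_j+\e_jy)-u_j(x_j)}{\e_j}\le D\tilde\phi(x_j)\cdot y+C\e_j|y|^2,\qquad w_j(0)=0 .
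$$
Let $w$ be the upper half-relaxed limit of $w_j$, where the value $-\infty$ is allowed. Then $w(0)=0$ and $w\le(p+a\nu)\cdot y$. By stability, $F(D^2w,y+\tau)\le0$ in the half-space and $\partial_\nu w\le g(y+\tau)$ on its boundary. Therefore, for each $R$,
$$
\max\{w(y)-p\cdot y+aR,\ -\|g\|(y\cdot\nu+R)\}
$$
is a bounded subsolution of $(C)$. Comparison with $v_{R,\nu,\tau}$ at $y=0$ gives $a\le\mu_R^+(\nu)$. Letting $R\to\infty$ and $\eta\to0$, we get $\partial_\nu\phi(x_0)\le\mu^+(\nu)$. The lower bound is symmetric.
\end{proof}

We turn to uniqueness. For a Lipschitz function $h$ on $\partial\Omega$, let $W[h]$ be the solution of
$$
\PP^+(D^2W)=0\ \hbox{ in }\Omega\setminus K,\qquad W=0\ \hbox{ on }K,\qquad\partial_\nu W=h\ \hbox{ on }\partial\Omega .
$$
It is $C^2$ in $\Omega\setminus K$ and $C^{1,\alpha}$ up to $\partial\Omega$. Since $\PP^+$ is sublinear, comparison shows that $h\mapsto W[h](z)$ is monotone and sublinear for each $z\in\Omega\setminus K$. Let $\mathcal M_z$ be the set of nonnegative measures $\omega$ on $\partial\Omega$ such that $\int h\,d\omega\le W[h](z)$ for all Lipschitz $h$. Their masses are at most $W[1](z)$, so $\mathcal M_z$ is weak-$*$ compact. Moreover
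\begin{equation}\label{dual}
W[h](z)=\max_{\omega\in\mathcal M_z}\int h\,d\omega .
\end{equation}
Indeed, the Hahn--Banach theorem gives a linear functional which lies below $W[\cdot](z)$ and agrees with it at $h$. It is nonpositive on nonpositive functions, and so it is given by a nonnegative measure.

\begin{lemma}\label{lem:doubling}
There are $\Theta_0=\Theta_0(n,\lambda,\Lambda)\ge2^n$ and $r_0=r_0(\Omega)>0$ such that every $\omega\in\mathcal M_z$ satisfies $\omega(\Delta(x,2r))\le\Theta_0\,\omega(\Delta(x,r))$ for all $x\in\partial\Omega$ and $r\le r_0$.
\end{lemma}

\begin{proof}
1. Apply a rigid motion and a dilation so that $x=0$, $r=1$ and $\nu_x=-e_n$. Let $a=e_n/4$. If $r_0$ is small, then in the new coordinates $B_4$ does not meet $K$, the ball $B_{1/8}(-a)$ does not meet $\bar\Omega$, and
\begin{equation}\label{angle}
(y-a)\cdot\nu_y\ge\tfrac18\quad\hbox{ on }\Delta(0,4).
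\end{equation}
For $\rho\le3$ consider $\psi_\rho(y)=(\rho^2-|y|^2)_+^q$, where $q=2+288n\Lambda/\lambda$. In $B_\rho$ we compute
$$
\PP^-(D^2\psi_\rho)\ge2q(\rho^2-|y|^2)^{q-2}\big(2(q-1)\lambda|y|^2-9n\Lambda\big),
$$
which is positive when $\frac18\le|y|<\rho$.

\medskip

2. Define
$$
w(y)=-\psi_3(y-a)-A\,\psi_{3/4}(y+a).
$$
The first term is a supersolution of $\PP^+(D^2\cdot)\le0$ outside $B_{1/8}(a)$. The second is a supersolution in all of $\Omega$, and a strict one on $\bar B_{1/8}(a)\subset B_{3/4}(-a)$. So $\PP^+(D^2w)\le0$ in $\Omega$ if $A=A(n,\lambda,\Lambda)$ is large.

By \eqref{angle}, the normal derivative of the first term is nonnegative on $\partial\Omega$ and at least $1$ on $\Delta(0,2)$. The second term vanishes, with its gradient, outside $B_1$. Hence
$$
h:=\partial_\nu w\ge\one_{\Delta(0,2)}-\Theta_0\one_{\Delta(0,1)},\qquad\Theta_0:=\max\{2^n,A\max|D\psi_{3/4}|\}.
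$$

3. Return to the original coordinates and multiply $w$ by $r$, which preserves $h$. Since $w=0$ on $K$, comparison gives $W[h]\le w\le0$. Thus $\int h\,d\omega\le0$, which implies the assertion.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $f^-\le f^+$ be bounded functions on $\partial\Omega$, with $f^-$ lower and $f^+$ upper semicontinuous. Suppose that $\{f^-<f^+\}$ is null for all $\Theta_0$-doubling measures. Then at most one $u\in C(\bar\Omega)$ satisfies
$$
\bar F(D^2u)=0\ \hbox{ in }\Omega\setminus K,\qquad u=1\ \hbox{ on }K,\qquad f^-\le\partial_\nu u\le f^+\ \hbox{ on }\partial\Omega .
$$
\end{proposition}

\begin{proof}
Choose Lipschitz functions $h_j^+\downarrow f^+$ and $h_j^-\uparrow f^-$, and put $h_j=h_j^+-h_j^-$. Let $U_j^\pm$ solve $\bar F(D^2U)=0$ with $U=1$ on $K$ and Neumann data $h_j^\pm$. By comparison, every solution $u$ lies between $U_j^-$ and $U_j^+$.

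The function $U_j^-+W[h_j]$ is a supersolution for $\bar F$, by (F3) and because $W[h_j]$ is $C^2$. It is $C^1$ up to $\partial\Omega$ and has Neumann data $h_j^+$. Hence $U_j^+-U_j^-\le W[h_j]$.

It remains to show that $W[h_j](z)\to0$ for each $z$. By \eqref{dual}, $W[h_j](z)=\int h_j\,d\omega_j$ for some $\omega_j\in\mathcal M_z$. Along a subsequence $\omega_j\rightharpoonup\omega\in\mathcal M_z$. Since $h_j$ is decreasing, $\lim_jW[h_j](z)\le\int h_k\,d\omega$ for every $k$. Therefore
$$
0\le\lim_{j\to\infty}W[h_j](z)\le\int(f^+-f^-)\,d\omega .
$$
The last integral vanishes, because $\omega+\sigma$ is $\Theta_0$-doubling by Lemma~\ref{lem:doubling}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:general}.}
By Theorem~\ref{thm:half}, Proposition~\ref{prop:unique} applies with $f^\pm(x)=\mu^\pm(\nu_x)$. So $(\bar P)$ has at most one solution. Compactness and Proposition~\ref{prop:limit} give existence and the convergence of the whole sequence. \hfill$\Box$

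\medskip

\noindent{\bf Proof of Corollary~\ref{cor}.}
There are countably many rational directions, so in (a)--(c) it suffices to show that each set $\{\nu_x=\nu_0\}$ with $\nu_0$ rational is thin. Case (a) follows from Lemma~\ref{lem:thin}(i) and (ii).

In case (b), write $\partial\Omega$ locally as the graph of a function $\phi$ over $\nu_0^\perp$. At each point where $D\phi=0$ there is a multi-index $\beta$ with $\partial^\beta\phi=0$ and $D\partial^\beta\phi\ne0$. So Lemma~\ref{lem:thin}(i) applies. A compact analytic hypersurface has finite order of contact, since none of its components lies in a hyperplane.

In case (c), $\{\nu_x=\nu_0\}$ is a convex set of dimension at most $n-2$. Case (d) follows from Lemma~\ref{lem:thin}(iii) and Theorem~\ref{thm:general}.

The last statement is the classical obstruction of \cite{BLP}. Let $\Omega$ be convex, with a facet normal to $\xi\in\Z^n$. Take $F(M)=-\tr M$ and $g=\cos(2\pi\xi\cdot y)$. If $u^\e$ converges, then so does its flux through a sphere slightly larger than $\partial K$. By the divergence theorem and the Riemann--Lebesgue lemma, this flux is
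$$
\int_{\partial\Omega}g(x/\e)\,d\sigma=\sigma_+\cos(2\pi a_+/\e)+\sigma_-\cos(2\pi a_-/\e)+o(1).
$$
Here $\sigma_\pm\ge0$ are the areas of the two faces normal to $\xi$, which lie in $\{\xi\cdot x=a_\pm\}$. Since $a_\pm\ne0$ and $\sigma_++\sigma_->0$, there is no limit. \hfill$\Box$

\section{Necessity of the condition}

In this section $\lambda=1$. We call $\Omega$ {\it $r_0$-regular} if it satisfies the interior and exterior ball conditions with radius $r_0$, and $\dist(K,\partial\Omega)\ge r_0$.

\begin{theorem}\label{thm:flux}
For each $\Theta$ there are $\Lambda_0=\Lambda_0(n,\Theta)$ and $C=C(n,\Theta)$ with the following property. Let $\Omega$ be $r_0$-regular, and let $\omega$ be a $(\Theta,r_0)$-doubling probability measure on $\partial\Omega$. Let $w\in C^2(\Omega\setminus K)$ be $C^{1,\alpha}$ up to $\partial\Omega$ for some $\alpha>0$, and suppose that $\PP^+_{1,\Lambda}(D^2w)\le0$ with $\Lambda\ge\Lambda_0$. Then
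$$
\int_{\partial\Omega}\partial_\nu w\,d\omega\le\frac C{r_0}\sup_{\Omega\setminus K}|w| .
$$
\end{theorem}

\subsection{Notation and a sketch of the proof}

For $x\in\partial\Omega$ and $r\le r_0/10$, let $T(x,r)\subset\Omega\setminus K$ be the open ball with center $x-3r\nu_x$ and radius $5r/2$. We define
$$
\beta(x,r):=\frac1r\inf_{\ell\ \rm affine}\ \sup_{T(x,r)}|w-\ell|,
$$
$$
s(x,r):=\frac{w(x-r\nu_x)-w(x-2r\nu_x)}r,\qquad\gamma(x,r):=s(x,2r)-s(x,r).
$$
The second difference $\gamma$ involves three points of $T(x,r)$ and vanishes for affine $w$. This gives $|\gamma|\le3\beta$. Also, $s(x,r)\to\partial_\nu w(x)$ as $r\to0$.

\medskip

$\circ$ {\it Heuristics}

\medskip

If $w$ is concave, then $\gamma\ge0$, and summing over dyadic $r$ gives the theorem pointwise. For large $\Lambda$ we only have $\gamma\ge-\eta\beta$ with $\eta$ small. So we need to bound the sum of the $\beta$'s by the sum of the $|\gamma|$'s. A concave function with $\gamma=0$ is, up to an affine function, a concave function of the tangential variables alone. For such functions $\beta$ decays on average with respect to any doubling measure, and this closes the estimate.

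\subsection{Estimates for nearly concave functions}

\begin{lemma}\label{lem:concave}
Let $U$ be open and convex. Let $w_i$ be $C^2$ functions which, on each compact subset of $U$ and for large $i$, are defined, are uniformly bounded, and satisfy $\PP^+_{1,\Lambda_i}(D^2w_i)\le0$, where $\Lambda_i\to\infty$. Then a subsequence converges locally uniformly to a concave function.

Consequently, for each $\eta>0$ we have $\gamma\ge-\eta\beta$ whenever $\PP^+_{1,\Lambda}(D^2w)\le0$ and $\Lambda\ge\Lambda(n,\eta)$.
\end{lemma}

\begin{proof}
For $x\neq0$ and $\Lambda>2(n-1)$,
$$
\PP^+_{1,\Lambda}\big(D^2(-|x|^{1/2})\big)=\tfrac12|x|^{-3/2}\big(\tfrac\Lambda2-(n-1)\big)>0 .
$$
Let $\bar B_\rho(y)\subset U$, and let $A$ exceed the oscillation of $w_i$ on this ball. For large $i$, the function $w_i(x)+A(|x-y|/\rho)^{1/2}$ has no local minimum in the punctured ball. Its values on the sphere exceed $w_i(y)$. Hence $w_i(x)\ge w_i(y)-A(|x-y|/\rho)^{1/2}$ in the ball, and the $w_i$ are locally equicontinuous.

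For a unit vector $e$ we have $\tr D^2w_i+(\Lambda_i-1)\partial_{ee}w_i\le0$. Dividing by $\Lambda_i$, we see that any limit satisfies $\partial_{ee}w\le0$ in the sense of distributions. So it is concave.

If the last statement failed, we could rescale and subtract affine functions to obtain $w_i$ on a fixed ball $T(x,1)$, with $|w_i|\le1$, $\Lambda_i\to\infty$ and $\gamma<-\eta$. But the concave limit has $\gamma\ge0$.
\end{proof}

We write $B'$ for balls in $\R^{n-1}$. For a function $a$ of $n-1$ variables, let $\beta_a(x,r)$ be defined like $\beta$, with $B'_{5r/2}(x)$ in place of $T(x,r)$.

\begin{lemma}\label{lem:decay}
There is an integer $m=m(n,\Theta)\ge2$ such that
$$
\fint_{B_1'}\beta_a(x,2^{-m})\,d\omega(x)\le\frac1{4\Theta}\,\beta_a(0,1)
$$
for every bounded concave $a$ on $B'_{5/2}$ and every Radon measure $\omega$ on $\R^{n-1}$ that is $\Theta$-doubling at all scales.
\end{lemma}

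\begin{proof}
Otherwise, after normalization, there are concave $a_m$ with $|a_m|\le1$ and measures $\omega_m$ with $\omega_m(B_1')=1$, such that $f_m:=\beta_{a_m}(\cdot,2^{-m})$ satisfies $\int_{B_1'}f_m\,d\omega_m>1/(4\Theta)$. The $a_m$ are uniformly Lipschitz on $B_2'$, so the $f_m$ are uniformly bounded on $B_1'$. Along a subsequence, $a_m\to a$ locally uniformly and $\omega_m\rightharpoonup\omega$, where $a$ is concave and $\omega$ is $\Theta$-doubling.

The set where $a$ is not differentiable is covered by countably many Lipschitz hypersurfaces \cite{Z}. These are porous, so the set is $\omega$-null. If $a$ is differentiable at $x\in\bar B_1'$ and $x_m\to x$, then the supergradients of $a_m$ on $B'_{5\cdot2^{-m-1}}(x_m)$ converge uniformly to $Da(x)$. Hence $f_m(x_m)\to0$.

Fix $t>0$, and let $Z_k$ be the closure of $\bigcup_{m\ge k}\{x\in B_1':f_m(x)\ge t\}$, with $m$ in the subsequence. We have shown that $\bigcap_kZ_k$ is $\omega$-null. Therefore
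$$
\limsup_{m\to\infty}\omega_m(B_1'\cap\{f_m\ge t\})\le\inf_k\omega(Z_k)=0.
$$
Since $t$ is arbitrary, $\int_{B_1'}f_m\,d\omega_m\to0$. This is a contradiction.
\end{proof}

We fix this $m$ and set $\eta_0:=1/(4\Theta^2(m+3))$.

\begin{lemma}\label{lem:step}
There is $M=M(n,\Theta)\ge100$ with the following property. Let $\Omega$, $\omega$ and $w$ be as in Theorem~\ref{thm:flux}, with $\Lambda\ge M$. Then for $x_0\in\partial\Omega$ and $r\le r_0/M$,
\begin{equation}\label{step}
\fint_{\Delta(x_0,r)}\beta(\cdot,2^{-m}r)\,d\omega\le\frac{\beta(x_0,r)}{4\Theta}+\sum_{j=-1}^{m+1}\fint_{\Delta(x_0,4r)}\big(\eta_0\beta+M|\gamma|\big)(\cdot,2^{-j}r)\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
1. Suppose that for each large integer $i$ the inequality fails with $M=i$, for some $\Omega_i$, $\omega_i$ and $w_i$. Denote the associated quantities by $\beta_i$ and $\gamma_i$. We rescale so that $x_0=0$, $r=1$ and $\nu_{x_0}=-e_n$, and normalize $\omega_i(\Delta(0,1))=1$.

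By the ball conditions, $\partial\Omega_i$ converges locally to $\{x_n=0\}$, and its normals converge locally uniformly to $-e_n$. Along a subsequence, $\omega_i$ converges weakly to a measure $\omega$ on $\R^{n-1}$ that is $\Theta$-doubling at all scales. In particular $\omega$ has full support and gives no mass to spheres.

The left side of \eqref{step} is positive. So we may multiply $w_i$ by a positive constant to arrange that
\begin{equation}\label{norm}
\sum_{j=-1}^{m+1}\fint_{\Delta(0,4)}\beta_i(\cdot,2^{-j})\,d\omega_i=1 .
\end{equation}
The left side of \eqref{step} is then at most $\Theta^2$. Since \eqref{step} fails,
\begin{equation}\label{gammazero}
\fint_{\Delta(0,4)}|\gamma_i(\cdot,2^{-j})|\,d\omega_i\le\Theta^2/i\quad\hbox{ for }-1\le j\le m+1 .
\end{equation}

2. Let $U=B_4'\times(2^{-m-2},11)$. Given $z=(z',t)\in U$, choose $j\in\{-1,\dots,m+1\}$ with $\frac12<2^jt<\frac{11}2$. For small $\rho$ and large $i$, the ball $B_\rho(z)$ lies in $T(x,2^{-j})$ for all $x\in\partial\Omega_i\cap B_\rho((z',0))$. The $\omega_i$-measure of this set of points $x$ is bounded below. By \eqref{norm}, one of them has $\beta_i(x,2^{-j})\le C(z)$. So on $B_\rho(z)$ the function $w_i$ is within a bounded distance of an affine function.

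Affine functions that are uniformly bounded on an open set are locally uniformly bounded everywhere, and $U$ is connected. Hence, after subtracting one affine function from each $w_i$, the sequence is locally uniformly bounded in $U$. This changes neither $\beta_i$ nor $\gamma_i$. By Lemma~\ref{lem:concave}, a subsequence converges locally uniformly to a concave function $w$ on $U$.

\medskip

3. By \eqref{gammazero}, and because $\omega$ has full support, the second differences $\gamma(x',2^{-j})$ of $w$ vanish for all $x'\in B_4'$ and $-1\le j\le m+1$. By concavity, $w(x',\cdot)$ is affine on each interval $[2^{-j},2^{2-j}]$. These intervals overlap, so
$$
w(x',t)=a(x')+b(x')\,t\quad\hbox{ in }B_4'\times[2^{-m-1},8].
$$
Mollify in $x'$. The Hessian of the result is negative semidefinite and its $tt$ entry is zero, so its mixed entries vanish. Hence $b$ is constant, and $a$ is concave.

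\medskip

4. The limits of the balls $T(0,1)$ and $T(x,2^{-m})$, for $|x|\le1$, have their closures in $B_4'\times[2^{-m-1},8]$. On them the quantity $\beta$ for $w$ equals $\beta_a$. We pass to the limit in the negation of \eqref{step}, using \eqref{norm}, and obtain
$$
\fint_{B_1'}\beta_a(\cdot,2^{-m})\,d\omega\ge\frac{\beta_a(0,1)}{4\Theta}+\eta_0 .
$$
This contradicts Lemma~\ref{lem:decay}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:flux}.}
Let $\rho_k=2^{-k}r_0/M$ and
$$
S_k=\int\beta(\cdot,\rho_k)\,d\omega,\quad Q_k=\int|\gamma(\cdot,\rho_k)|\,d\omega,\quad S=\sum_{k\ge0}S_k,\quad Q=\sum_{k\ge0}Q_k .
$$
Both series converge, since $w\in C^{1,\alpha}$ gives $\beta(\cdot,r)=O(r^\alpha)$.

If $|x-y|<\rho\le r_0$, the measures of $\Delta(x,\rho)$ and $\Delta(y,\rho)$ differ by a factor of at most $\Theta$. By Fubini's theorem, for $f\ge0$,
$$
\Theta^{-1}\int f\,d\omega\le\int\Big(\fint_{\Delta(x,\rho)}f\,d\omega\Big)d\omega(x)\le\Theta\int f\,d\omega .
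$$
Integrating \eqref{step} with $r=\rho_k$ in $x_0$, we therefore get, for $k\ge1$,
$$
S_{k+m}\le\frac14S_k+\sum_{j=-1}^{m+1}\Big(\frac{S_{k+j}}{4(m+3)}+\Theta^2MQ_{k+j}\Big).
$$
We sum over $k\ge1$. With $S_*=S_0+\dots+S_m$ and $M'=2\Theta^2M(m+3)$, the result is
$$
S\le2S_*+M'Q .
$$
By Lemma~\ref{lem:concave} we can choose $\Lambda_0\ge M$ so that $\gamma\ge-\beta/(2M')$. Then $|\gamma|\le\gamma+\beta/M'$. The sum $\sum_{k\ge0}\gamma(x,\rho_k)$ telescopes to $s(x,2\rho_0)-\partial_\nu w(x)$. Hence
$$
Q\le\int\big(s(\cdot,2\rho_0)-\partial_\nu w\big)d\omega+\frac S{M'}\le\int\big(s(\cdot,2\rho_0)-\partial_\nu w\big)d\omega+\frac{2S_*}{M'}+Q .
$$
We cancel $Q$. Since $|s(\cdot,2\rho_0)|$ and $S_*$ are at most $Cr_0^{-1}\sup|w|$, the theorem follows. \hfill$\Box$

\subsection{The proof of Theorem~\ref{main}(c)}

All the remaining counterexamples use the following data.

\begin{lemma}\label{lem:data}
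Let $F=-\PP^+_{1,\Lambda}$ and $\xi\in\Z^n\setminus\{0\}$. There is $c_0\in[-1,1)$ such that, for $g(y)=\cos(2\pi\xi\cdot y)-c_0$ and $b:=1-c_0\in(0,2]$,
\begin{itemize}
\item[(i)] $\mu^+(\nu)=\mu^-(\nu)=0$ if $\nu$ is not parallel to $\xi$;
\item[(ii)] $\mu^+(\nu)=b$ and $\mu^-(\nu)\le0$ if $\nu$ is parallel to $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first the data $\cos(2\pi\xi\cdot y)$. If $\nu$ is parallel to $\xi$, then the Neumann data in $(C)$ are constant, and $\mu^\pm(\nu)=\pm1$.

Otherwise let $\xi'\ne0$ be the projection of $\xi$ onto $\nu^\perp$. The equation is invariant under orthogonal maps and dilations, so $\mu_R^\pm(\nu)$ depends only on $R|\xi'|$. Hence $\mu^\pm(\nu)$ is the same for all such $\nu$. Taking $\nu$ irrational, we see that $\mu^+(\nu)=\mu^-(\nu)=:c_0\ge-1$.

The function $y\cdot\nu+1-v_{1,\nu,\tau}$ is nonnegative and solves a uniformly elliptic equation. Its Neumann data are nonnegative and not identically zero. By the strong maximum principle and Hopf's lemma it is positive at $0$. This holds for every $\tau$, so $c_0\le\mu_1^+(\nu)<1$. Subtracting $c_0$ from the data gives the lemma.
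\end{proof}

Suppose that $\Grat$ is not thin. Then there is $\xi\in\Z^n\setminus\{0\}$ such that the compact set $E=\{x\in\partial\Omega:\nu_x=\xi/|\xi|\}$ has positive mass for some $\Theta$-doubling measure. We choose, in this order,
\begin{itemize}
\item $\Lambda=\Lambda_0(n,4\Theta^2)$;
\item $F$, $g$ and $b$ as in Lemma~\ref{lem:data}, and $\kappa=b/16$;
\item a $2\Theta$-doubling probability measure $\omega$ with $\omega(E)\ge1-\kappa$, by Lemma~\ref{lem:thin}(iv).
\end{itemize}
We show that (ii) and (iii) both fail for these $F$ and $g$.

\medskip

1. Let $h_j=b\,(1-j\dist(\cdot,E))_+$. By Lemma~\ref{lem:bound}, the decreasing sequence $W[h_j]$ converges uniformly to some $w$. By stability, $\PP^+(D^2w)=0$ and $0\le\partial_\nu w\le b\one_E$. By Lemma~\ref{lem:data}, both $1$ and $1+w$ solve $(\bar P)$. Theorem~\ref{thm:flux} gives $b\,\omega(E)\le C\sup|W[h_j]|$, with $C$ independent of $j$. So $w\not\equiv0$, and (ii) fails.

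\medskip

2. Approximating a defining function of $\Omega$ by polynomials, we obtain analytic domains $\Omega_j\to\Omega$ in $C^2$. In each of them the constant $1$ solves $(\bar P)$. By Corollary~\ref{cor}(b) we can choose $\e_j<1/j$ so that the solution of $(P_{\e_j})$ in $\Omega_j$ is within $1/j$ of $1$.

\medskip

3. Next we perturb $\Omega$ so that $g(x/\e)=b$ on the image of most of $E$. Let $E'$ be the compact subset of $E$ on which the second fundamental form vanishes. By Lemma~\ref{lem:thin}(ii), $\omega(E')\ge1-\kappa$. By Taylor's formula there is a bounded function $\vartheta$, with $\vartheta(0+)=0$, such that
$$
|\xi\cdot(x-x')|\le\vartheta(|x-x'|)\,|x-x'|^2\quad\hbox{ for }x,x'\in E'.
$$
Let $\zeta$ be a $1$-periodic Lipschitz function with $|\zeta|\le\frac12$ and $\zeta(t)=-t$ for $|t|\le(1-\kappa)/2$. Then $t+\zeta(t)\in\Z$ outside a periodic set of density at most $\kappa$. By averaging over $s\in[0,1]$, we find for each $\e$ a number $s$ such that $t(x):=\xi\cdot x/\e+s$ satisfies $t(x)+\zeta(t(x))\in\Z$ on a set $E_\e\subset E'$ with $\omega(E_\e)\ge1-2\kappa$.

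On $E'$ define $f_\e(x)=\e\,(s+\zeta(t(x)))$. Then $|f_\e|\le2\e$ and
$$
\frac{|f_\e(x)-f_\e(x')|}{|x-x'|^2}\le C_\kappa\min\Big\{\frac\e{|x-x'|^2},\ \vartheta(|x-x'|)\Big\}.
$$
The right side tends to zero as $|x-x'|\to0$, and its supremum tends to zero as $\e\to0$. We apply Whitney's extension theorem \cite[Theorem 2.3.6]{H} to the jet $(f_\e,0,0)$. It gives a $C^2$ extension whose norm is bounded by a constant times the sum of $\sup|f_\e|$ and this supremum. Thus $\|f_\e\|_{C^2(\R^n)}\to0$.

\medskip

4. Let $\Phi_\e(x)=x+f_\e(x)\,\xi/|\xi|^2$ and $\Omega^\e=\Phi_\e(\Omega)$. Then $\Omega^\e\to\Omega$ in $C^2$. For $x\in E_\e$ we have $\xi\cdot\Phi_\e(x)/\e=t(x)+\zeta(t(x))\in\Z$, so $g(\Phi_\e(x)/\e)=b$.

Let $\omega^\e$ be the image of $\omega$ under $\Phi_\e$. For small $\e$ the map $\Phi_\e$ is $\sqrt2$-bi-Lipschitz. Hence there is $r_0>0$, independent of $\e$, such that $\Omega^\e$ is $r_0$-regular and $\omega^\e$ is $(4\Theta^2,r_0)$-doubling. Let $u^\e$ solve $(P_\e)$ in $\Omega^\e$. Since $|g|\le2$, Theorem~\ref{thm:flux} gives
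$$
\frac C{r_0}\sup_{\Omega^\e}|u^\e-1|\ge\int g(x/\e)\,d\omega^\e\ge b(1-2\kappa)-4\kappa\ge\frac b2 .
$$
By the H\"older bound of Lemma~\ref{lem:bound}, the supremum of $|u^\e-1|$ over a fixed compact subset of $\Omega$ is also bounded away from zero for small $\e$. Alternating these problems with those of Step 2, we obtain a sequence that violates (iii). \hfill$\Box$

\subsection{The proof of Theorem~\ref{main}(d)}

1. {\it A family of domains.} By \cite{BA} there is a doubling measure $\omega_1$ on $\R$ that is singular with respect to Lebesgue measure. Choose a compact Lebesgue null set $Z\subset[0,1]$, containing $0$ and $1$, with $\omega_1(Z)>0$. Let $(a_k,b_k)$, $k\ge1$, be the components of $[0,1]\setminus Z$. Let
$$
p_k(t)=\exp\Big(\frac{-1}{(t-a_k)(b_k-t)}\Big)\ \hbox{ on }(a_k,b_k),\qquad p_0(t)=d(t)\,e^{-1/d(t)}\ \hbox{ on }\R\setminus[0,1],
$$
where $d(t)=\dist(t,[0,1])$, and extend these functions by zero. We call $p=p_0+\sum_{k\ge1}c_kp_k$ {\it admissible} if $0\le c_k\le2^{-k}/\|p_k\|_{C^{k+1}}$. Such a $p$ is smooth, $0\le p\le1$ on $[-1,2]$, and $p'\ne0$ outside $[0,1]$. It follows that
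$$
\Omega(p):=\Big\{x:\ x_n^2+\sum_{i<n}p(x_i)<n^2\Big\}
$$
is a bounded connected $C^\infty$ domain containing $K$. Its boundary contains $E:=Z^{n-1}\times\{n\}$.

\medskip

2. {\it A doubling measure that charges $E$.} Over $U=(-1,2)^{n-1}$, the upper half of $\partial\Omega(p)$ is a graph whose slope is bounded independently of $p$. Let $\omega'$ be the lift to this graph of $\chi\,\omega_1^{\otimes(n-1)}$, where $\chi=\dist(\cdot,U^c)^{n-1}$. Then $\omega'(E)>0$.

We claim that $\sigma+\omega'$ is $\Theta$-doubling, with $\Theta$ independent of $p$. Let $r$ be small, and let $\Delta(x,2r)$ meet the graph, where $x=(x',x_n)$. If $\dist(x',U^c)\ge4r$, then $\chi$ varies by a bounded factor on $B'_{2r}(x')$. The doubling property of $\omega_1$ then gives $\omega'(\Delta(x,2r))\le C\omega'(\Delta(x,r))$. Otherwise $\chi\le(6r)^{n-1}$ on $B'_{2r}(x')$, and $\omega'(\Delta(x,2r))\le Cr^{n-1}\le C\sigma(\Delta(x,r))$. This proves the claim.

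We fix $\Lambda=\Lambda_0(n,2\Theta)$, and take $F$, $g$, $c_0$ and $b$ from Lemma~\ref{lem:data} with $\xi=e_n$. Let $u^\e_p$ be the solution of $(P_\e)$ in $\Omega(p)$. For $\e=n/j$ we have $g(x/\e)=b$ on $E$. By Lemma~\ref{lem:thin}(iv) there is a $2\Theta$-doubling probability measure $\omega$ with $\int g(x/\e)\,d\omega\ge b/2$ for all these $\e$. Theorem~\ref{thm:flux} gives
\begin{equation}\label{away}
\liminf_{j\to\infty}\ \sup|u_p^{n/j}-1|>0\quad\hbox{ for every admissible }p .
\end{equation}

3. {\it Finitely many bumps.} Suppose that only finitely many $c_k$ are nonzero. Then $\{p'=0\}$ is the union of the interior of $\{p=0\}$ and a finite set $P\subset[0,1]$. The compact set
$$
Y=\{x\in\partial\Omega(p):\ x'\in[0,1]^{n-1},\ x_i\in P\hbox{ for some }i<n\}
$$
is thin by Lemma~\ref{lem:thin}(i). At a boundary point outside $Y$, either $\nu_x\ne\pm e_n$, or the boundary locally coincides with $\{x_n=\pm n\}$.

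Choose $t_0\in[0,1]$ with $\cos(2\pi t_0)=c_0$, and let $\e=n/(j+t_0)$ with $j\to\infty$. Then $g(x/\e)=0$ on $\{x_n=\pm n\}$. By Lemma~\ref{lem:stab}, any subsequential limit $u$ of $u_p^\e$ has $\partial_\nu u=0$ on the flat parts. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:data}, the same holds where $\nu_x\ne\pm e_n$, and $-2\le\partial_\nu u\le2$ everywhere. Proposition~\ref{prop:unique} with $f^\pm=\pm2\one_Y$ shows that $u\equiv1$. Hence $u_p^\e\to1$ uniformly along this sequence.

\medskip

4. {\it Choice of the coefficients.} We choose $c_k>0$ inductively. Suppose that $c_1,\dots,c_k$ are fixed, and let $p^{(k)}$ be the corresponding finite sum. By Step 3 there is $\e_k<1/k$ such that
\begin{equation}\label{near}
\sup|u_p^{\e_k}-1|<1/k
\end{equation}
for $p=p^{(k)}$. For fixed $\e_k$ the solution depends continuously on the domain, by Lemmas~\ref{lem:bound} and \ref{lem:stab} and uniqueness. So there is $\delta_k>0$ such that \eqref{near} holds for all admissible $p$ with $\|p-p^{(k)}\|_{C^2}\le\delta_k$. We require in addition that $c_l\|p_l\|_{C^2}\le2^{-l}\delta_k$ for all $l>k$.

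The resulting $p$ satisfies \eqref{near} for every $k$, and it also satisfies \eqref{away}. Since the family $u_p^\e$ is equicontinuous, it does not converge as $\e\to0$, even pointwise.

\medskip

5. {\it The level sets of the normal.} The boundary points with $x_n=0$, or with $x_i\in Z$ for some $i<n$, form a closed set of zero surface measure. Near any other boundary point, $\partial\Omega(p)$ is the graph of one of the analytic functions $\pm(n^2-\sum_{i<n}p(x_i))^{1/2}$. Since all $c_k$ are positive, $p$ is not a polynomial on any interval, and these functions are not affine on any open set. So the level sets of their gradients are Lebesgue null. Thus every level set of $x\mapsto\nu_x$ has zero surface measure. \hfill$\Box$

\end{document}
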